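\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lam}{\Lambda_{N,\tN,\kappa}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short construction of generalised classical polynomials]{A
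short construction of generalised classical polynomials by residues
and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the construction, due to Halln\"as and
  Langmann, of many-variable Hermite, Laguerre, Jacobi and Bessel
  polynomials and their deformations as eigenfunctions of
  Calogero-Sutherland type operators. The underlying identity for
  particles of arbitrary masses is obtained by summing the residues of
  one rational function, and completeness follows from the positivity
  of a Gram matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Halln\"as and Langmann \cite{HL} constructed the many-variable
classical polynomials and their deformations by a single method. A
groundstate identity for particles of arbitrary masses provides a
generating function, and the Calogero-Sutherland type operator acts
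triangularly on its coefficients. The purpose of this paper is to give
a simpler proof of their result. It rests on two observations. The
groundstate identity, including the closed form of its eigenvalue, is
the residue theorem for one rational function. The completeness of the
eigenfunctions expresses that the generating function contains a
positive definite kernel. We treat ordinary and deformed operators
together, and the proof makes no use of Jack polynomials.

\subsection{Calogero-Sutherland type operators}
We fix $\kappa>0$ and real polynomials
$\alpha(z)=\alpha_2z^2+\alpha_1z+\alpha_0\not\equiv0$ and
$\beta(z)=\beta_1z+\beta_0$, and we let $z(x)$ be a non-constant
analytic solution of $z'(x)^2=\alpha(z(x))$. For a real `mass'
$m\neq0$ we put
\begin{equation*}
  b_m=m\beta+\tfrac12(1-m)(1-\kappa m)\alpha',\qquad
  v_m=\frac{(2b_m-\alpha')(2b_m-3\alpha')}{16\alpha}
  -\frac{\alpha''}{4}+\frac{b_m'}{2},
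\end{equation*}
and we choose $\psi_m(z)$ with $\psi_m'/\psi_m=(2b_m-\alpha')/4\alpha$.
Given masses $\bm=(m_1,\ldots,m_{\mathcal N})$, and writing
$z_j=z(x_j)$ and $|\bm|=\sum_jm_j$, we define
\begin{gather*}
  \cH_\bm=\sum_j\frac1{m_j}\bigl(-\partial_{x_j}^2+v_{m_j}(z_j)\bigr)+U_\bm,
  \qquad W(z,w)=\frac{\alpha(z)+\alpha(w)}{(z-w)^2}-\alpha_2,\\
  U_\bm=\frac\kappa2\sum_{j<k}(\kappa m_jm_k-1)(m_j+m_k)W(z_j,z_k),\\
  \Phi_\bm=\Delta_\bm\prod_j\psi_{m_j}(z_j),\qquad
  \Delta_\bm=\prod_{j<k}(z_k-z_j)^{\kappa m_jm_k},
\end{gather*}
together with the constant
\begin{equation}\label{cE}
  \cE_\bm=-\frac{\kappa^2\alpha_2}3\Bigl(|\bm|^3-\sum_jm_j^3\Bigr)
  -\frac\kappa2\bigl(\beta_1-(1+\kappa)\alpha_2\bigr)
  \Bigl(|\bm|^2-\sum_jm_j^2\Bigr).
\end{equation}

\subsection{Deformed Calogero-Sutherland operators}\label{sec12}
Suppose that $\bm$ consists of $N$ entries $1$ followed by $\tN$
entries $-1/\kappa$. Then $\cH_\bm$ is the deformed operator
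$H_{N,\tN}$ of \cite{HL} (see also \cite{CFV,SV1}), and for $\tN=0$ it
is the ordinary one. For these masses we write $E_0=\cE_\bm$,
$\tz_J=z_{N+J}$ and
\begin{equation*}
  \tH=\Phi_\bm^{-1}(\cH_\bm-E_0)\Phi_\bm .
\end{equation*}
We look for eigenfunctions of $\tH$ in the algebra $\Lam$ of
polynomials that are symmetric in $z_1,\ldots,z_N$ and in
$\tz_1,\ldots,\tz_{\tN}$ separately, and satisfy
\begin{equation}\label{quasi}
  (\partial_{z_j}+\kappa\partial_{\tz_J})P\big|_{z_j=\tz_J}=0
  \qquad(j\leq N,\ J\leq\tN).
\end{equation}
This algebra contains the deformed power sums
$p_l(\bz)=\sum_jm_jz_j^l$, $l\geq1$.

\subsection{Main result}
Choose any integers $M,\tM\geq0$, put $K=M+\tM$, and let $\bmu$ consist
of $M$ entries $1$ followed by $\tM$ entries $-1/\kappa$. With
$y_k=1/w_k$ we set
\begin{equation*}
  \delta(\by)=\prod_{j<k}(1-y_k/y_j)^{\kappa\mu_j\mu_k},\qquad
  \Pi(\bz,\by)=\prod_{j,k}(1-z_jy_k)^{-\kappa m_j\mu_k},
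\end{equation*}
and we define $f_\bn$ by the expansion, for
$\max_j|z_j|<|w_1|<\cdots<|w_K|$,
\begin{equation}\label{fn}
  F=\delta(\by)\Pi(\bz,\by)=\sum_{\bn\in\mathbb Z^K}f_\bn(\bz)\bw^{-\bn}.
\end{equation}
The coefficients in the theorem below are expressed through
\begin{gather*}
  s_k=\kappa\mu_k\bigl(|\bm|-\mu_1-\cdots-\mu_{k-1}\bigr),\\
  d_{k,q}(\xi)=\xi\Bigl(\alpha_q\frac{\xi+1-q}{\mu_k}-q\kappa\alpha_q
  +\beta_{q-1}\Bigr)\qquad(q=0,1,2;\ \beta_{-1}=0),\\
  E_\bn=E_0-\sum_k\bigl(d_{k,2}(s_k+n_k)-d_{k,2}(s_k)\bigr),\qquad
  \mathbf E_{jk}^{q,\nu}=(1-\nu)\be_j+(1-q+\nu)\be_k ,
\end{gather*}
where $\be_k$ is the standard basis of $\mathbb Z^K$. We write
$\br\preceq\bn$ if $r_k+\cdots+r_K\leq n_k+\cdots+n_K$ for all $k$;
only finitely many $\br$ satisfy $\bzero\preceq\br\preceq\bn$. A
partition $\lambda$ lies in the $(M,\tM)$-hook if
$\lambda_{M+1}\leq\tM$. In that case $\bn(\lambda)\in\mathbb Z^K$ lists
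the lengths of its first $M$ rows, followed by the lengths of the first
$\tM$ columns of the diagram below these rows.

\begin{theorem}\label{main}
{\rm(a)} For arbitrary non-zero masses,
$\cH_\bm\Phi_\bm=\cE_\bm\Phi_\bm$.

In the remaining statements $\bm$ is as in Section~\ref{sec12}.

{\rm(b)} Each $f_\bn$ is a homogeneous element of $\Lam$ of degree
$|\bn|$, it vanishes unless $\bn\succeq\bzero$, and
\begin{multline}\label{action}
  \tH f_\bn=(E_\bn-E_0)f_\bn
  -\sum_k\sum_{q=0}^1d_{k,q}(s_k+n_k-2+q)f_{\bn-(2-q)\be_k}\\
  +\kappa(\kappa-1)\sum_{j<k}\mu_j\mu_k\sum_{q=0}^2\sum_{\nu\geq1}
  \alpha_q(2\nu-q)f_{\bn-\mathbf E_{jk}^{q,\nu}}.
\end{multline}
Collecting equal indices, this has the form
$\tH f_\bn=(E_\bn-E_0)f_\bn+\sum_{\br\prec\bn}A(\bn,\br)f_\br$.

{\rm(c)} Call $\bn=\br_0\succ\cdots\succ\br_l\succeq\bzero$ a chain if
all $A(\br_{i-1},\br_i)$ are non-zero. If $E_{\br_l}\neq E_\bn$ for
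every chain with $l\geq1$, then the finite sum
\begin{equation}\label{Pn}
  P_\bn=f_\bn+\sum_{\text{\rm chains},\ l\geq1}\
  \prod_{i=1}^l\frac{A(\br_{i-1},\br_i)}{E_\bn-E_{\br_i}}\,f_{\br_l}
\end{equation}
satisfies $\cH_\bm(\Phi_\bm P_\bn)=E_\bn\Phi_\bm P_\bn$. For
$\bn=\bn(\lambda)$ the eigenvalue is
\begin{equation}\label{El}
  E_\lambda=E_0-\sum_i\lambda_i\Bigl(\alpha_2\bigl(\lambda_i-1
  +2\kappa(N-i)-2\tN\bigr)+\beta_1\Bigr).
\end{equation}

{\rm(d)} Let $(M,\tM)=(N,\tN)$. For each $\lambda$ in the
$(N,\tN)$-hook choose any polynomial in
$f_{\bn(\lambda)}+\operatorname{span}\{f_\br:\br\prec\bn(\lambda)\}$.
These polynomials form a basis for $\Lam$. In particular, so do the
$f_{\bn(\lambda)}$, and so do the eigenfunctions $P_{\bn(\lambda)}$
when they all exist.
\end{theorem}

The theorem collects Proposition~2.1, Lemmas~3.1 and 4.1--4.3, the
resulting construction of eigenfunctions, and Propositions~3.1 and 3.2
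of \cite{HL}. Part (d) is proved there only for $\tN=0$.

\subsection{Related previous work}
The trigonometric case of (a) is due to Sen \cite{Sen}. The proof of
(a) in \cite{HL}, like that of its elliptic analogue in \cite{L2},
sorts the terms by the number of particles involved and symmetrises
each sum. In \cite{HL} the two-body sum is split once more, and
\eqref{cE} is then reassembled from the pieces. The kernel identities
that follow from (a) have also been verified by direct expansion; see
\cite{SV2} for the trigonometric case and \cite{Hal} for the general
one, and \cite{DH} for an approach in infinitely many variables. Our
residue computation replaces these expansions. We borrow from the
collective field and hydrodynamic descriptions of the model
\cite{AMOS,ABW} the idea of encoding the particles as poles of a
function whose cube enters the Hamiltonian. We are not aware of an
earlier proof of (a) along these lines.

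The passage from (a) to (b) and (c), namely decoupling two groups of
particles, comparing coefficients and solving a triangular recursion,
is the method of \cite{L1,HL}. We have only arranged it so that the two
kinds of particles need not be distinguished and the additive constant
need not be computed.

For $\tN=0$, part (d) is deduced in \cite{HL} from the known fact that
the modified complete symmetric polynomials form a basis. The deformed
case is deferred to \cite{Hal}, where it is derived from the theory of
super Jack polynomials. We use instead a finite-dimensional form of the
familiar link between Cauchy kernels and dual bases
\cite[I.4, VI.2]{Mac}. For $\tN>0$ we also need a theorem of Sergeev
and Veselov \cite{SV1,SV2} on the algebra $\Lam$. Their proof uses Jack
polynomials, and we supply an elementary one for $\kappa>0$.

\subsection{Plan of the paper}
Part (a) is proved in Section~\ref{sec2}, and parts (b)--(d) in
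Section~\ref{sec3}. Section~\ref{sec4} concerns two matters that
\cite{HL} quotes from other papers: the theorem on $\Lam$ just
mentioned, and the comparison of different choices of $(M,\tM)$. The
latter is not needed for Theorem~\ref{main}. Section~\ref{sec5}
contains some remarks.

\subsection{Notation}
We write $\bw^\bn=w_1^{n_1}\cdots w_K^{n_K}$ and
$p_\rho=p_{\rho_1}p_{\rho_2}\cdots$ for a partition $\rho$, whose
conjugate is $\rho'$. Leading terms refer to the lexicographic order
$<_{\rm lex}$. Polynomials have real coefficients; the complex case
follows by extension of scalars. Differential identities are local,
with fixed branches of all powers.

\section{Identities}\label{sec2}
We first remove the one-body factors. Since
$\partial_x^2=\alpha\partial_z^2+\frac12\alpha'\partial_z$, we have,
with $u=\psi_m'/\psi_m$,
\begin{equation*}
  \psi_m^{-1}\partial_x^2\psi_m
  =\alpha\partial_z^2+(2\alpha u+\tfrac12\alpha')\partial_z
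  +(\alpha u)'+u(\alpha u-\tfrac12\alpha')
  =\alpha\partial_z^2+b_m\partial_z+v_m .
\end{equation*}
Conjugation by $\prod_j\psi_{m_j}(z_j)$ therefore turns $\cH_\bm$ into
\begin{equation*}
  \hat H_\bm=-\sum_j\frac1{m_j}\bigl(\alpha(z_j)\partial_{z_j}^2
  +b_{m_j}(z_j)\partial_{z_j}\bigr)+U_\bm .
\end{equation*}
We shall use the potential in the equivalent form
\begin{equation}\label{U}
  U_\bm=\frac\kappa2\sum_j(\kappa m_j^2-1)\sum_{k\neq j}m_kW(z_j,z_k).
\end{equation}

\subsection{Source identity}
Part (a) of the theorem now reads as follows.

\begin{prop}\label{source}
For arbitrary non-zero masses,
$\hat H_\bm\Delta_\bm=\cE_\bm\Delta_\bm$.
\end{prop}

\begin{proof}
Put $\gamma=\beta-\frac12(1+\kappa)\alpha'$, so that
$b_m=m\gamma+\frac12(1+\kappa m^2)\alpha'$ and
\begin{equation*}
  \hat H_\bm=U_\bm-\sum_jL_j-\sum_j\gamma(z_j)\partial_{z_j},\qquad
  L_j=\frac1{m_j}\Bigl(\alpha\partial_{z_j}^2
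  +\tfrac12(1+\kappa m_j^2)\alpha'\partial_{z_j}\Bigr).
\end{equation*}
Here and below $\alpha$ and $\alpha'$ are evaluated at $z_j$. The
function $\Delta=\Delta_\bm$ is translation invariant and homogeneous
of degree $\frac\kappa2(|\bm|^2-\sum_jm_j^2)$, and $\gamma$ is linear.
By Euler's identity, $-\sum_j\gamma(z_j)\partial_{z_j}$ thus multiplies
$\Delta$ by the second term in \eqref{cE}.

For the remaining terms we expand
\begin{equation*}
  \phi(t)=\sum_k\frac{m_k}{t-z_k}
  =\frac{m_j}{t-z_j}+S_j+S_j'\,(t-z_j)+\cdots,
\end{equation*}
where $S_j=\sum_{k\neq j}m_k/(z_j-z_k)$ and $S_j'=\partial_{z_j}S_j$.
Since $\partial_{z_j}\Delta=\kappa m_jS_j\Delta$, we have
\begin{align*}
  \Delta^{-1}L_j\Delta&=\kappa^2m_j\alpha S_j^2+\kappa\alpha S_j'
  +\tfrac12\kappa(1+\kappa m_j^2)\alpha'S_j,\\
  R_j:=\Res_{t=z_j}\tfrac13\alpha(t)\phi(t)^3
  &=m_j\alpha S_j^2+m_j^2(\alpha S_j'+\alpha'S_j)+\tfrac13\alpha_2m_j^3 .
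\end{align*}
The squares cancel in the difference:
\begin{equation*}
  \Delta^{-1}L_j\Delta-\kappa^2R_j
  =\kappa(1-\kappa m_j^2)\bigl(\alpha S_j'+\tfrac12\alpha'S_j\bigr)
  -\tfrac13\kappa^2\alpha_2m_j^3 .
\end{equation*}
Taylor's formula for $\alpha(w)$ gives
$W(z,w)=2\alpha(z)/(z-w)^2-\alpha'(z)/(z-w)$. Hence
$\alpha S_j'+\frac12\alpha'S_j=-\frac12\sum_{k\neq j}m_kW(z_j,z_k)$,
and the first term on the right is the $j$-th term of \eqref{U}.
Finally, $\alpha(t)\phi(t)^3=\alpha_2|\bm|^3/t+O(t^{-2})$ at infinity,
so $\sum_jR_j=\frac13\alpha_2|\bm|^3$. Summing over $j$ shows that
$U_\bm-\sum_jL_j$ multiplies $\Delta$ by the first term in \eqref{cE}.
\end{proof}

\subsection{Kernel identities}
From now on $\bm$ and $\bmu$ have entries $1$ and $-1/\kappa$, as in
the introduction. Consider particles at $(\bz,\bw)$ with masses
$(\bm,-\bmu)$. A mass $m$ in the first group satisfies
$\kappa m^2-1=(\kappa-1)m$, and one in the second group satisfies
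$\kappa m^2-1=-(\kappa-1)m$. By \eqref{U}, the interaction between the
groups cancels, while
$U_{-\bmu}=-\kappa(\kappa-1)\sum_{j<k}\mu_j\mu_kW(w_j,w_k)$. We thus
recover the kernel identities of \cite{HL}:

\begin{cor}\label{kernel}
$\bigl(\hat H_\bm(\bz)+\hat H_{-\bmu}(\bw)-\cE_{(\bm,-\bmu)}\bigr)
\Delta_{(\bm,-\bmu)}(\bz,\bw)=0$.
\end{cor}

\section{Eigenfunctions}\label{sec3}

\subsection{Construction of eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The function $F$ is a power series, with constant term $1$, in
$t_1=1/w_1$ and $t_k=w_{k-1}/w_k$, $k\geq2$, and
$\bw^{-\bn}=\prod_kt_k^{n_k+\cdots+n_K}$. Hence $f_\bzero=1$, and
$f_\bn=0$ unless $\bn\succeq\bzero$. Since $\delta$ is homogeneous of
degree zero and
\begin{equation}\label{Piexp}
  \Pi(\bz,\by)=\exp\Bigl(\kappa\sum_{l\geq1}\frac{p_l(\bz)}l
  \sum_k\mu_ky_k^l\Bigr),
\end{equation}
each $f_\bn$ is a polynomial in the $p_l(\bz)$, homogeneous of degree
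$|\bn|$ in $\bz$.

Extracting the powers of each $w_k$ gives
$\Delta_{(\bm,-\bmu)}=\Delta_\bm(\bz)\,\bw^{-\bs}F$. As
$\tH=\Delta_\bm^{-1}(\hat H_\bm-E_0)\Delta_\bm$,
Corollary~\ref{kernel} becomes
\begin{equation}\label{key}
  \sum_\bn(\tH f_\bn)\,\bw^{-\bs-\bn}
  =\sum_\bn f_\bn\,\bigl(C-\hat H_{-\bmu}(\bw)\bigr)\bw^{-\bs-\bn}
\end{equation}
for a constant $C$. For $\mu\in\{1,-1/\kappa\}$ we have
$b_{-\mu}=-\mu\beta+(1+\kappa\mu)\alpha'$. Consequently,
\begin{align*}
  \frac1{\mu_k}\bigl(\alpha(w)\partial_w^2+b_{-\mu_k}(w)\partial_w\bigr)w^{-\xi}
  &=\sum_{q=0}^2d_{k,q}(\xi)\,w^{-\xi-2+q},
\intertext{while the expansion of $(1-w_j/w_k)^{-2}$, $j<k$, yields}
  W(w_j,w_k)&=\sum_{q=0}^2\sum_{\nu\geq1}\alpha_q(2\nu-q)\,
  \bw^{-\mathbf E_{jk}^{q,\nu}}.
\end{align*}
Comparing coefficients in \eqref{key}, we obtain \eqref{action} with
$C-\sum_kd_{k,2}(s_k+n_k)$ in place of $E_\bn-E_0$. All other terms
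have index $\prec\bn$: indeed, $\be_k\succ\bzero$, and
$\mathbf E_{jk}^{q,\nu}\succ\bzero$ except for $(q,\nu)=(2,1)$, where
the coefficient vanishes. Finally, $\tH1=0$ by (a), so the case
$\bn=\bzero$ gives $C=\sum_kd_{k,2}(s_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Write \eqref{Pn} as $\sum_\br u(\br)f_\br$, where $u(\br)$ collects the
chains ending at $\br$ and $u(\bn)=1$. Removing the last step of each
chain gives
\begin{equation*}
  (E_\bn-E_\br)u(\br)=\sum_{\br'\succ\br}u(\br')A(\br',\br)
  \qquad(\br\succeq\bzero).
\end{equation*}
By (b), this implies $\tH P_\bn=(E_\bn-E_0)P_\bn$.

Next, put $c(i,j)=2\alpha_2(j-1+\kappa(N-i)-\tN)+\beta_1$. The increment
\begin{equation*}
  d_{k,2}(s_k+h)-d_{k,2}(s_k+h-1)
  =2\alpha_2\bigl((s_k+h-1)/\mu_k-\kappa\bigr)+\beta_1
\end{equation*}
equals $c(k,h)$ for $k\leq M$ and $c(M+h,k-M)$ for $k>M$. Thus
$E_0-E_{\bn(\lambda)}$ is the sum of $c(i,j)$ over the boxes of
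$\lambda$, and summing along rows gives \eqref{El}. Both sides are
polynomials in $\lambda_1,\ldots,\lambda_M$, so the formula persists
when these are arbitrary integers.
\end{proof}

\subsection{Completeness}
In this subsection $(M,\tM)=(N,\tN)$, so that $\bmu=\bm$. We let
$\mathcal A^d$ be the span of the $p_\rho$ with $|\rho|=d$, and $\Pi^d$
the part of $\Pi$ of degree $d$ in $\bz$.

\begin{lemma}\label{gram}
If $(B_i)$ is a basis for $\mathcal A^d$, then
$\Pi^d=\sum_iB_i^*(\bz)B_i(\by)$, where $(B_i^*)$ is another basis for
$\mathcal A^d$.
\end{lemma}

\begin{proof}
By \eqref{Piexp},
$\Pi^d=\sum_{|\rho|=d}c_\rho\,p_\rho(\bz)p_\rho(\by)$ with all
$c_\rho>0$. Write $p_\rho=\sum_iT_{\rho i}B_i$. The real matrix $T$ has
independent columns, since the $p_\rho$ span. Hence the matrix
$\sum_\rho c_\rho T_{\rho i}T_{\rho j}$, which expresses the $B_i^*$ in
the $B_j$, is positive definite.
\end{proof}

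We need the following property of $\Lam$:
\begin{itemize}
\item[$(*)$] Its homogeneous component of degree $d$ is $\mathcal A^d$,
and the leading exponents of the non-zero elements of $\mathcal A^d$
are exactly the $\bn(\lambda)$ with $\lambda$ in the $(N,\tN)$-hook and
$|\lambda|=d$.
\end{itemize}
For $\tN=0$ this says that the power sums generate the symmetric
polynomials, whose leading exponents are the partitions. For $\tN>0$ it
is Proposition~\ref{algebra} below.

\begin{proof}[Proof of Theorem~\ref{main}(d)]
By $(*)$, the space $\mathcal A^d$ has a basis $B_\bn(\by)$ with leading
terms $\by^\bn$, where $\bn$ runs over the $\bn(\lambda)$ of weight $d$.
Multiplication by $\delta(\by)$ preserves leading terms. Taking the
coefficient of $\by^\br$, $|\br|=d$, in
$\delta\,\Pi^d=\sum_\bn B_\bn^*(\bz)\,\delta(\by)B_\bn(\by)$, we see
that $f_\br$ is a combination of the $B_\bn^*$ with
$\bn\geq_{\rm lex}\br$. If $\br$ is itself one of the indices $\bn$,
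then $B_\br^*$ has coefficient $1$. Moreover, $\br\prec\bn$ implies
that $|\br|<|\bn|$, or that $|\br|=|\bn|$ and $\br>_{\rm lex}\bn$. The
chosen polynomials are therefore unitriangular in the basis
$(B_\bn^*)$, ordered by degree and then reverse to $<_{\rm lex}$.
\end{proof}

\section{Further results for the deformed operators}\label{sec4}
We define polynomials $g_l$ and $e_l$ in the power sums by
\begin{equation*}
  \sum_{l\geq0}g_lt^l=\exp\Bigl(\kappa\sum_{l\geq1}\frac{p_lt^l}l\Bigr),
  \qquad
  \sum_{l\geq0}e_l(-t)^l=\exp\Bigl(-\sum_{l\geq1}\frac{p_lt^l}l\Bigr),
\end{equation*}
and we set $g_l=e_l=0$ for $l<0$.

\subsection{The algebra $\Lam$}
As in \cite{SV1}, we bound its dimension from both sides. The
determinant below is an operator of the kind introduced by Sekiguchi
\cite{Sek}.

\begin{prop}[Sergeev and Veselov]\label{algebra}
Property $(*)$ holds for $\tN>0$.
\end{prop}

\begin{proof}
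Let $(a,b)\in\mathbb Z^N\times\mathbb Z^{\tN}$ be the leading exponent
of some $P\in\Lam$. By symmetry, $a$ and $b$ are partitions. Thus
$(a,b)$ is of the form $\bn(\lambda)$ unless $N\geq1$ and $b_{h+1}>0$
for $h=a_N$. Suppose that the latter holds. The coefficient of
$z_1^{a_1}\cdots z_{N-1}^{a_{N-1}}$ in $P$ has the form
$\sum_{i=0}^hz_N^iQ_i(\tilde\bz)$, where $Q_h$ has leading exponent
$b$. Condition \eqref{quasi} gives
\begin{equation*}
  \sum_{i=0}^hX_{Ji}Q_i=0,\qquad
  X_{Ji}=\tz_J^{\,i}\bigl(i+\kappa\tz_J\partial_{\tz_J}\bigr),
  \qquad J=1,\ldots,h+1.
\end{equation*}
Entries in different rows of $X$ commute, so Cramer's rule yields
$(\det X)Q_h=0$. Each term of $\det X$ rescales a monomial and adds a
permutation of $(h,\ldots,1,0)$ to its first $h+1$ exponents. The
coefficient of $\tilde\bz^{\,b}\,\tz_1^{\,h}\tz_2^{\,h-1}\cdots\tz_h$ in
$(\det X)Q_h$ is therefore the leading coefficient of $Q_h$ times
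$\pm\prod_{J=1}^{h+1}(h+1-J+\kappa b_J)$. This is non-zero, a
contradiction.

The dimension of a space of polynomials is the number of its leading
exponents. It thus remains to show that the products
$e_{\lambda'}=\prod_je_{\lambda'_j}\in\mathcal A^{|\lambda|}$, with
$\lambda$ in the hook, are linearly independent. We have
\begin{equation*}
  \sum_le_l(-t)^l=\prod_{j\leq N}(1-tz_j)\sum_l\tilde g_lt^l,
  \qquad\sum_l\tilde g_lt^l=\prod_J(1-t\tz_J)^{-1/\kappa}.
\end{equation*}
As a polynomial in $z_1,\ldots,z_N$, $e_l$ has leading term
$z_1\cdots z_l$ for $l\leq N$ and $\pm z_1\cdots z_N\,\tilde g_{l-N}$
for $l>N$. So $e_{\lambda'}$ has leading term
$\pm z_1^{a_1}\cdots z_N^{a_N}\,\tilde g_{b_1}\cdots\tilde g_{b_{\tN}}$,
where $(a,b)=\bn(\lambda)$. The products
$\tilde g_{b_1}\cdots\tilde g_{b_{\tN}}$ are the coefficients of the
monomial symmetric polynomials in $y_1,\ldots,y_{\tN}$ in
$\prod_{J,k}(1-\tz_Jy_k)^{-1/\kappa}$. They are linearly independent by
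Lemma~\ref{gram}, applied with $(\tN,0,1/\kappa)$ in place of
$(N,\tN,\kappa)$. Hence so are the $e_{\lambda'}$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Comparison of the representations}
The dependence of the eigenfunctions on $(M,\tM)$ is discussed in
\cite{HL} with a reference to \cite{Hal}, where it is studied using
super Jack polynomials. We include a short derivation in the same
spirit. The monic Jack symmetric functions $\cJ_\rho$, with parameter
$1/\kappa$, form a basis for $\Lambda=\mathbb R[p_1,p_2,\ldots]$, and we
use two of their standard properties.
\begin{itemize}
\item[(J1)] The product $g_l\cJ_\rho$ (respectively $e_l\cJ_\rho$) is a
combination, with positive coefficients, of all $\cJ_\sigma$ such that
$\sigma/\rho$ is a horizontal (respectively vertical) strip of $l$
boxes \cite[VI (6.24), VI.10]{Mac}.
\item[(J2)] In $N\geq|\rho|$ ordinary variables, $\cJ_\rho$ is an
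eigenfunction of
$\sum_jz_j^2\partial_{z_j}^2
+2\kappa\sum_{j\neq k}z_j^2(z_j-z_k)^{-1}\partial_{z_j}$ with eigenvalue
$\sum_i\rho_i(\rho_i-1+2\kappa(N-i))$ \cite[Theorem~3.1]{St}.
\end{itemize}
The substitution $p_l\mapsto p_l(\bz)$ gives the (super) Jack
polynomial $\cJ_\rho(\bz)$. By \eqref{Piexp}, the $f_\br$ may also be
regarded as elements of $\Lambda$.

\begin{prop}\label{compare}
Let $\lambda$ lie in the $(M,\tM)$-hook, and put $\bn=\bn(\lambda)$.

{\rm(i)} For some $c\neq0$, the difference $c\cJ_\lambda-f_\bn$ is a
combination of $f_\br$ with $\br\prec\bn$ and $|\br|=|\bn|$.

{\rm(ii)} Let $V$ be spanned by the $f_\br(\bz)$ with
$\bzero\preceq\br\prec\bn$ and $|\br|<|\bn|$, and suppose that
$E_\br\neq E_\bn$ for these $\br$. Then $\cJ_\lambda(\bz)+V$ contains
exactly one solution $P$ of $\tH P=(E_\lambda-E_0)P$. It is the same
for all $(M,\tM)$ satisfying these hypotheses. If $E_\br\neq E_\bn$ for
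all $\bzero\preceq\br\prec\bn$, then $P_\bn=cP$.
\end{prop}

\begin{proof}
(i) Put $G_\br=g_{r_1}\cdots g_{r_M}e_{r_{M+1}}\cdots e_{r_K}$. By
\eqref{fn} and \eqref{Piexp}, $f_\br$ equals $\pm G_\br$ plus a
combination of $G_{\br'}$ with $\br'\prec\br$ and $|\br'|=|\br|$. Let
$Y_k$ be the union of the first $\min(k,M)$ rows and the first
$\max(k-M,0)$ columns of the quadrant. By (J1), the product of the
first $k$ factors of $G_\br$ involves only diagrams inside $Y_k$. So if
$\cJ_\rho$ occurs in $G_\br$, then $\rho$ lies in the hook and
$|\rho\cap Y_k|\geq r_1+\cdots+r_k$ for all $k$, which means that
$\bn(\rho)\preceq\br$. The sequence of diagrams $\rho\cap Y_k$ shows
that $\cJ_\rho$ does occur in $G_{\bn(\rho)}$. The $f_{\bn(\rho)}$ are
thus triangular in the $\cJ_\rho$ with non-zero diagonal, and inversion
gives (i).

(ii) Put $D=\tH-E_\lambda+E_0$. By (i) and \eqref{action},
$D\cJ_\lambda(\bz)$ is an element of $V$ plus a combination $R$ of
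$f_\br$ with $|\br|=|\bn|$. The coefficients in $R$ do not depend on
$N$ and $\tN$, since $E_\br-E_\bn$ and $A(\br,\br')$ do not when the
weights are equal. For $\tN=0$ we have, by (a),
\begin{equation*}
  \tH=-\sum_j\bigl(\alpha(z_j)\partial_{z_j}^2+\beta(z_j)\partial_{z_j}\bigr)
  -2\kappa\sum_{j\neq k}\frac{\alpha(z_j)}{z_j-z_k}\partial_{z_j},
\end{equation*}
so (J2) gives $R(\bz)=0$ for $N\geq|\lambda|$. Hence $R=0$ in
$\Lambda$, and $D\cJ_\lambda(\bz)\in V$ for all $N$ and $\tN$.

By triangularity, $V$ is invariant under $D$, and the eigenvalues of
$D$ on $V$ are among the $E_\br-E_\bn\neq0$. This gives the existence
and uniqueness of $P$. If $P'$ and $V'$ belong to another choice of
$(M,\tM)$, then $P-P'$ lies in $V+V'$, on which $D$ is also invertible,
so $P=P'$. The last claim follows in the same way, because $P_\bn-cP$
lies in the span of the $f_\br$ with $\br\prec\bn$.
\end{proof}

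\section{Concluding remarks}\label{sec5}

\subsection{Spectral degeneracies}
If $\alpha_2=0$ and $\beta_1\neq0$, then every step of a chain lowers
the weight and $E_\bn=E_0-\beta_1|\bn|$, so the hypothesis of
Theorem~\ref{main}(c) always holds. The top degree part of $P_\bn$ is
then $f_\bn$, and it does depend on $(M,\tM)$. For $\lambda=(1,1)$, the
choices $(2,0)$ and $(0,1)$ give $g_1^2-\kappa g_2$ and $e_2$, which are
proportional in $\Lambda$ only for $\kappa=1$. The additional
hypothesis in the last claim of Proposition~\ref{compare} can therefore
not be omitted.

If $\alpha_2\neq0$, the hypothesis of Theorem~\ref{main}(c) can fail
for every $\beta$. For $(M,\tM)=(1,3)$ and $\kappa\neq1$, the chain
$(3,1,1,1)\succ(4,1,1,0)\succ(4,2,0,0)$ joins the partitions $(3,3)$
and $(4,1,1)$, which have the same eigenvalue. The hypothesis of
Proposition~\ref{compare}(ii), however, excludes only countably many
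values of $\beta_1$. For all other values, that proposition and
Theorem~\ref{main}(d) provide a basis of eigenfunctions for $\Lam$.

\subsection{Comparison of formulae}
In \cite{HL}, our $b_m$ and $s_k+n_k$ are denoted by $\beta_m$ and
$n_k^+$. We have corrected three misprints in the arXiv version of that
paper. The factor $g^2$ in its formula for $\cE_0$ should be
$\kappa^2$. The $|w_k|$ should increase with $k$ also in the deformed
expansion \eqref{fn}. In the eigenvalue in its Lemma~4.1, the term
$\tN-M+1-j$ should read $\tN+M+1-j$.

\begin{thebibliography}{99}

\bibitem{ABW} A.~G. Abanov, E. Bettelheim and P. Wiegmann,
\emph{Integrable hydrodynamics of Calogero-Sutherland model:
bidirectional Benjamin-Ono equation}, J. Phys. A \textbf{42} (2009),
135201.

\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi,
\emph{Collective field theory, Calogero-Sutherland model and
generalized matrix models}, Phys. Lett. B \textbf{347} (1995), 49--55.

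\bibitem{CFV} O. Chalykh, M. Feigin and A. Veselov, \emph{New
integrable generalizations of Calogero-Moser quantum problem}, J. Math.
Phys. \textbf{39} (1998), 695--703.

\bibitem{DH} P. Desrosiers and M. Halln\"as, \emph{Hermite and Laguerre
symmetric functions associated with operators of
Calogero-Moser-Sutherland type}, SIGMA \textbf{8} (2012), 049.

\bibitem{Hal} M. Halln\"as, \emph{A basis for the polynomial
eigenfunctions of deformed Calogero-Moser-Sutherland operators},
arXiv:0712.1496.

\bibitem{HL} M. Halln\"as and E. Langmann, \emph{A unified construction
of generalized classical polynomials associated with operators of
Calogero-Sutherland type}, Constr. Approx. \textbf{31} (2010),
309--342; arXiv:math-ph/0703090.

\bibitem{L1} E. Langmann, \emph{Algorithms to solve the (quantum)
Sutherland model}, J. Math. Phys. \textbf{42} (2001), 4148--4157.

\bibitem{L2} E. Langmann, \emph{Source identity and kernel functions
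for elliptic Calogero-Sutherland type systems}, Lett. Math. Phys.
\textbf{94} (2010), 63--75.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Sek} J. Sekiguchi, \emph{Zonal spherical functions on some
symmetric spaces}, Publ. Res. Inst. Math. Sci. \textbf{12} (1977),
suppl., 455--459.

\bibitem{Sen} D. Sen, \emph{A multispecies Calogero-Sutherland model},
Nuclear Phys. B \textbf{479} (1996), 554--574.

\bibitem{SV1} A.~N. Sergeev and A.~P. Veselov, \emph{Deformed quantum
Calogero-Moser problems and Lie superalgebras}, Comm. Math. Phys.
\textbf{245} (2004), 249--278.

\bibitem{SV2} A.~N. Sergeev and A.~P. Veselov, \emph{Generalised
discriminants, deformed Calogero-Moser-Sutherland operators and
super-Jack polynomials}, Adv. Math. \textbf{192} (2005), 341--375.

\bibitem{St} R.~P. Stanley, \emph{Some combinatorial properties of Jack
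symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
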